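\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\title{Sharp EKP inequalities for heavy tail potentials:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of EKP inequalities, with optimal exponents and constants, for the suspension semiflows over Gibbs--Markov maps studied by Iommi, Terhesiu and Todd. No derivative of the pressure is used. Their main theorems are false as stated, as a Bernoulli example shows. We prove the conclusion of their first theorem in exactly the cases where it is true, and we obtain the correct form of the other two under the original hypotheses.
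\end{abstract}

\section{Introduction}

When a dynamical system has only one measure of maximal entropy, one expects an invariant measure of nearly maximal entropy to be close to it. An EKP inequality, named after Einsiedler, Kadyrov and Polo, quantifies this: it bounds the difference between the integrals of an observable by a power of the difference between the entropies. Polo~\cite{P} obtained the exponent $1/3$ for toral automorphisms, and Kadyrov~\cite{K} the exponent $1/2$ for subshifts of finite type. For equilibrium states, free energy takes the place of entropy. R\"uhr~\cite{R} treated countable Markov shifts with big images and preimages. R\"uhr and Sarig~\cite{RS} treated strongly positively recurrent potentials and found the optimal constant $\sqrt2\sigma$, where $\sigma^2$ is the asymptotic variance of the observable. Recent square root inequalities cover expanding interval maps~\cite{Pol}, $S$-gap shifts~\cite{HKMM} and Ornstein's $\bar d$-metric~\cite{M}. All these results concern bounded observables.

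Iommi, Terhesiu and Todd~\cite{ITT} considered semiflows over a Gibbs--Markov map whose roof $\tau$ has tail $O(x^{-\beta})$, and observables $\psi$ whose induced version $\bar\psi$ is bounded above and is $O(\tau^\gamma)$. For the equilibrium state $\nu_\phi$, they state one-sided inequalities
\begin{equation}\label{eq:ekp}
\int\psi\,d\nu-\int\psi\,d\nu_\phi\le C\big(P_{\nu_\phi}(\phi)-P_\nu(\phi)\big)^\rho .
\end{equation}
Their Theorem~2.8 gives $\rho=1/2$, with $C\to\sqrt2\sigma$, when $\beta/\gamma>3$. Their Theorem~2.9 assumes exact tails and gives $\rho=1/2$ for $\beta/\gamma\in(2,3)$ and $\rho=\frac{\beta-\gamma}{\beta-\gamma+1}$ for $\beta/\gamma\in(1,2]$. Their Theorem~2.14 is a global version of both. (We use the numbering of the arXiv version.)

The aim of this article is a simple proof of such inequalities. \emph{The three theorems cannot be proved as printed, because they are false}: see Example~\ref{ex:counter}. The exponent is governed by the tail of
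\[
f=\bar\psi-\Big(\int\psi\,d\nu_\phi\Big)\tau .
\]
Since \cite{ITT} assumes $\int\psi\,d\nu_\phi>0$, for $\gamma<1$ this tail comes from $\tau$ and not from $\bar\psi$. Our results are stated under weaker assumptions than theirs. In their setting they say the following, with $\sigma^2$ the variance for the flow.
\begin{itemize}
\item Under the hypotheses of \cite[Theorem~2.8]{ITT}, its inequality holds if and only if $\tau\in L^2$. Its whole conclusion, including the error term for equilibrium states, holds if and only if $\tau\in L^3$ (Theorem~\ref{thm:one}).
\item Under the hypotheses of \cite[Theorem~2.9]{ITT}, the optimal exponent is $(\beta-1)/\beta$ for every $\gamma$, and the optimal constant is explicit (Theorem~\ref{thm:two}).
\item A global inequality holds with these exponents, and always with the exponent $1-\max\{1,\gamma\}/\beta$ (Theorem~\ref{thm:three}).
\end{itemize}

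The argument of~\cite{ITT}, the only one we know of in this setting, estimates up to three derivatives of $p(s)=P(\phi+s\psi)$ through mixed derivatives of a two-parameter family of eigenvalues. We need only the size of $p(s)$. A Neumann series and the intermediate value theorem give one formula for it, valid for all tails (Proposition~\ref{prop:key}). Then \eqref{eq:ekp} follows from the definition of pressure. Its sharpness along equilibrium states, error term included, follows from the inequality of arithmetic and geometric means. The only spectral fact we quote is the gap of the unperturbed transfer operator.

Several ingredients are borrowed. The duality between pressure and EKP inequalities is from~\cite{RS}. The link between pressure asymptotics and tails is due to Sarig~\cite{S}. Expanding an eigenvalue as the term for independent variables plus a correlation term follows Aaronson and Denker~\cite{AD} and Gou\"ezel~\cite{G2}. Lemma~\ref{lem:S} is standard, and Lemma~\ref{lem:ent} is Ledrappier's argument~\cite{L} for $g$-measures.

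Section~\ref{sec:setup} contains the statements, Sections~\ref{sec:key} and~\ref{sec:main} the proofs, and Section~\ref{sec:app} an application to intermittent maps.

\section{Suspensions over Gibbs--Markov maps}\label{sec:setup}

\subsection{Pressure for the semiflow}

Let $T:Y\to Y$ be a topologically mixing one-sided countable Markov shift, and let $F$ be the suspension semiflow with roof $\tau$, where $\inf\tau>0$. Write $\M_T$ and $\M_F$ for the sets of invariant probability measures. A potential $\psi$ for $F$ induces $\bar\psi(y)=\int_0^{\tau(y)}\psi(y,t)\,dt$. The measures $\nu\in\M_F$ correspond bijectively to the measures $\mu\in\M_T$ with $\int\tau\,d\mu<\infty$, and the formulas of Abramov and Kac read
\begin{equation}\label{eq:AK}
h_F(\nu)=\frac{h_T(\mu)}{\int\tau\,d\mu},\qquad
\int\psi\,d\nu=\frac{\int\bar\psi\,d\mu}{\int\tau\,d\mu}.
\end{equation}
The free energy is $P_\nu(\phi)=h_F(\nu)+\int\phi\,d\nu$, taken to be $-\infty$ if the integral is $-\infty$. The pressure is $P(\phi)=\sup_\nu P_\nu(\phi)$, and a measure attaining it is an equilibrium state.

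\subsection{The base map and the assumptions}

The letter $a$ denotes a cylinder of length one. Fix $\theta\in(0,1)$, and let $d_\theta(y,y')=\theta^n$, where $n\ge0$ is the first coordinate at which $y$ and $y'$ differ. Let $D_aw$ be the Lipschitz constant of $w|_a$, and put
\[
\|w\|_a=\sup_a|w|+D_aw,\qquad \|w\|_{\cB}=\sup_a\|w\|_a .
\]
Let $\mu_Y\in\M_T$ have full support and let $g=d\mu_Y/d(\mu_Y\circ T)$. We assume the \emph{Gibbs--Markov} conditions $\inf_a\mu_Y(Ta)>0$ and $\sup_aD_a\log g<\infty$. The spaces $L^q$, and integrals with no measure displayed, refer to $\mu_Y$. The transfer operator $Rw(x)=\sum_{Ty=x}g(y)w(y)$ satisfies $R1=1$ and $\int Rw=\int w$. It has a spectral gap on the Banach space $\cB=\{\|w\|_\cB<\infty\}$ (see \cite[Chapter~4]{A}, \cite[Theorem~1.6]{AD}): there are $C>0$ and $\kappa<1$ with
\begin{equation}\label{eq:gap}
\Big\|R^nw-\int w\Big\|_\cB\le C\kappa^n\|w\|_\cB\qquad(n\ge0).
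\end{equation}

As in~\cite{ITT}, we suppose that $\bar\phi=\log g\in L^1$ and $\tau^*=\int\tau<\infty$. Then $P(\phi)=0$, and $\mu_Y$ corresponds to the equilibrium state $\nu_\phi$. Given $\psi$, set
\[
m=\int\psi\,d\nu_\phi,\qquad f=\bar\psi-m\tau,\qquad\text{so that }\int f=0 .
\]
Our only further assumption is the following.
\begin{itemize}
\item[(H)] $\bar\psi=C_0-\psi_0$ with $C_0>0$ and $0\le\psi_0\in L^1$. For some $C$, both $w=\tau$ and $w=\psi_0$ satisfy $D_aw\le C\inf_aw$ for all $a$. Also $m\ge0$, and $f$ is unbounded.
\end{itemize}
The assumptions (GM0) and (GM1) of~\cite{ITT} imply (H). They require in addition that $\tau$ is unbounded, that $\inf\psi_0>0$, and that
\begin{equation}\label{eq:GM}
m>0,\qquad \mu_Y(\tau\ge x)\le cx^{-\beta},\qquad \psi_0\le C_1\tau^\gamma,
\end{equation}
with $\beta>1$ and $\beta-1<\gamma<\beta$. Since $C_0-f=\psi_0+m\tau$, we always have $f\le C_0$. If $m>0$, then $f\in L^q$ if and only if $\tau,\psi_0\in L^q$.

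\subsection{The key proposition}

The two quantities to be compared are
\[
A(\nu)=\int\psi\,d\nu-\int\psi\,d\nu_\phi,\qquad
\Delta(\nu)=P_{\nu_\phi}(\phi)-P_\nu(\phi)\ge0 .
\]
For $s>0$ let $v(s)=P(\phi+s\psi)-ms$. By the definition of pressure,
\begin{equation}\label{eq:dual}
sA(\nu)\le\Delta(\nu)+v(s)\qquad\text{for all }\nu\in\M_F,
\end{equation}
with equality for the equilibrium states of $\phi+s\psi$. Put
\[
E(x)=e^x-1-x,\qquad \Lambda(s)=\int E(sf),\qquad b=\sum_{n\ge1}\int f\,R^nf .
\]
The series converges even when $f\notin L^2$, by Lemma~\ref{lem:S}.

\begin{prop}\label{prop:key}
Assume (H). For small $s>0$ the potential $\phi+s\psi$ has an equilibrium state. As $s\downarrow0$ we have $0\le v(s)=o(s)$ and
\begin{equation}\label{eq:key}
(\tau^*+o(1))\,v(s)=\Lambda(s)+(b+o(1))\,s^2 .
\end{equation}
If $\tau,\psi_0\in L^2$, then both terms $o(1)$ are $O(s)$.
\end{prop}

\subsection{Main theorems}

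Let $\nu_s$ be any equilibrium state of $\phi+s\psi$, and write $A_s=A(\nu_s)$, $\Delta_s=\Delta(\nu_s)$. When $f\in L^2$, the asymptotic variance of $\psi$ for the flow is
\begin{equation}\label{eq:sigma}
\sigma^2=\frac1{\tau^*}\lim_{n\to\infty}\frac1n\int\Big(\sum_{j<n}f\circ T^j\Big)^2=\frac1{\tau^*}\Big(\int f^2+2b\Big).
\end{equation}
Formula (2.6) of~\cite{ITT} has $\bar\psi-\int\bar\psi$ in place of $f$. The two agree when $m=0$. In general, part (a) below shows that \eqref{eq:sigma} is the value needed.

\begin{thm}\label{thm:one}
Assume (H).
\begin{itemize}
\item[(a)] If $f\in L^2$, then $\sigma>0$, and there is $\epsilon>0$ such that every $\nu\in\M_F$ with $0<A(\nu)<\epsilon$ satisfies
\[
A(\nu)\le C_{\phi,\psi}\sqrt2\,\sigma\sqrt{\Delta(\nu)},
\]
where $C_{\phi,\psi}\ge1$ tends to $1$ as $A(\nu)\to0$. Moreover $A_s/\sqrt{\Delta_s}\to\sqrt2\sigma$ as $s\downarrow0$.
\item[(b)] If $\tau,\psi_0\in L^{2+\eta}$ with $0<\eta\le1$, then
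\begin{equation}\label{eq:rate}
\Big|\frac{A_s}{\sqrt{\Delta_s}}-\sqrt2\sigma\Big|=O\big(\Delta_s^{\eta/2}\big)\qquad\text{as }s\downarrow0 .
\end{equation}
\item[(c)] If $f\notin L^2$, then $0<A_s\to0$ and $A_s/\sqrt{\Delta_s}\to\infty$. If $\tau,\psi_0\in L^2$ but $f\notin L^3$, then \eqref{eq:rate} fails for $\eta=1$.
\end{itemize}
\end{thm}

The conclusion of \cite[Theorem~2.8]{ITT} consists of the inequality in (a) and of \eqref{eq:rate} with $\eta=1$. Its hypotheses give $m>0$ and $\psi_0\in L^3$. So the first holds exactly when $\tau\in L^2$, and both hold exactly when $\tau\in L^3$.

\begin{thm}\label{thm:two}
Assume (H) and $\mu_Y(f<-x)\sim c_fx^{-\alpha}$ as $x\to\infty$, with $c_f>0$ and $1<\alpha<2$. Put
\[
\rho=\frac{\alpha-1}{\alpha},\qquad C_*=\frac{\alpha}{\alpha-1}\Big(\frac{c_f\,\Gamma(2-\alpha)}{\tau^*}\Big)^{1/\alpha}.
\]
Then $A(\nu)\le(C_*+o(1))\Delta(\nu)^\rho$, uniformly in $\nu\in\M_F$ as $A(\nu)\downarrow0$. Moreover $0<A_s\to0$ and $A_s/\Delta_s^\rho\to C_*$ as $s\downarrow0$.
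\end{thm}

\begin{rmk}
In \cite[Theorem~2.9]{ITT} one has $\mu_Y(\tau\ge x)\sim cx^{-\beta}$ with $\beta<2$, $\psi_0=C_1\tau^\gamma$ with $\gamma<1$, and $m>0$. Then $-f\sim m\tau$ for large $\tau$, so Theorem~\ref{thm:two} applies with $\alpha=\beta$ and $c_f=cm^\beta$. The exponent $(\beta-1)/\beta$ is strictly smaller than both exponents stated there.

A transition at $\beta/\gamma=2$, as proposed in~\cite{ITT}, does occur in the case $m=0$, which (H) allows and \eqref{eq:GM} excludes. Then $f=C_0-C_1\tau^\gamma$, and the optimal exponent is $1-\gamma/\beta$ for $1<\beta/\gamma<2$ and $1/2$ for $\beta/\gamma>2$.
\end{rmk}

\begin{example}\label{ex:counter}
This counterexample uses none of our results. Let $1<\beta<2$ and $\beta-1<\gamma<1$. On the full shift over $\{1,2,\dots\}$, let $\mu_Y$ be the Bernoulli measure with weights $p_k=k^{-\beta}-(k+1)^{-\beta}$. On the cylinder $[k]$ set
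\[
\tau=k,\qquad\bar\phi=\log p_k,\qquad\bar\psi=C_0-k^\gamma,\qquad\text{where }C_0=\int(\tau+\tau^\gamma).
\]
Then $m=1$ and $\mu_Y(\tau\ge x)=\lceil x\rceil^{-\beta}$, and (GM0) and (GM1) hold.

Let $\mu_N$ be the Bernoulli measure with weights $p_k/Z_N$ for $k<N$, where $Z_N=1-N^{-\beta}$, and let $\nu^N\in\M_F$ correspond to it. We have $h_T(\mu_N)+\int\bar\phi\,d\mu_N=\log Z_N$. Since $\int f=0$, for $N^\gamma\ge C_0$ we also have
\[
\int f\,d\mu_N=\frac1{Z_N}\sum_{k\ge N}p_k(k+k^\gamma-C_0)\ge N^{1-\beta}.
\]
The sum tends to $0$, and $\int\tau\,d\mu_N\to\tau^*$. By \eqref{eq:AK}, $A(\nu^N)\to0$ and
\[
\Delta(\nu^N)\sim N^{-\beta}/\tau^*,\qquad A(\nu^N)\ge(1+o(1))N^{1-\beta}/\tau^* .
\]
Hence \eqref{eq:ekp} fails for every $C$ if $\rho>(\beta-1)/\beta$. For $\beta=6/5$ this rules out all $\rho>1/6$. But for $\gamma=3/10$, $4/5$ and $1/2$, Theorems~2.8, 2.9(a) and 2.9(b) of~\cite{ITT} assert $\rho=1/2$, $2/7$ and $1/2$ respectively, as does their Theorem~2.14.

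The error lies in the proofs of \cite[Propositions~2.4(iii) and~2.6]{ITT}. Let $\bar p(u,s)$ be the pressure of $\bar\phi+s\bar\psi-u\tau$ for $T$. The relation $\bar p(p(s),s)=0$ is differentiated twice there, but $u=p(s)$ is held fixed the second time. This loses, in particular, the term $p'(s)^2\,\partial_u^2\bar p$. In the example that term has order $s^{\beta-2}$ and dominates.
\end{example}

The last result does not require $A(\nu)$ to be small.

\begin{thm}\label{thm:three}
Assume (H). Suppose either that $f\in L^2$ and $\alpha=2$, or that $\mu_Y(f<-x)=O(x^{-\alpha})$ with $1<\alpha<2$. Then there is $C'>0$ such that
\[
A(\nu)\le C'\Delta(\nu)^{(\alpha-1)/\alpha}\qquad\text{for all }\nu\in\M_F .
\]
Under \eqref{eq:GM} one may always take $\alpha=\beta/\max\{1,\gamma\}$.
\end{thm}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

The measure $\mu_Y(a)$ is the integral of $g\circ(T|_a)^{-1}$ over $Ta$, so the Gibbs--Markov conditions give
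\begin{equation}\label{eq:gibbs}
\|g\|_a\le C\mu_Y(a).
\end{equation}
Let $\cL$ be the space of functions with $\|w\|_\cL=\sum_a\mu_Y(a)\|w\|_a<\infty$. Clearly $\int|w|\le\|w\|_\cL$ and $\|wH\|_\cL\le\|w\|_\cL\|H\|_\cB$. By (H), $\|w\|_a\le C\inf_aw$ for $w=\tau,\psi_0$. Hence $\tau$ and $f$ belong to $\cL$. So does $\log g$.

\begin{lemma}\label{lem:S}
The series $Sw=\sum_{n\ge1}(R^nw-\int w)$ converges absolutely in $\cB$ and defines a bounded operator $S:\cL\to\cB$, with $(I-R)Sw=Rw-\int w$.
\end{lemma}

\begin{proof}
Two points of the same cylinder have preimages in the same cylinders $a$, and inverse branches contract $d_\theta$. So $\|Rw\|_\cB\le\sum_a\|gw\|_a\le C\|w\|_\cL$ by \eqref{eq:gibbs}. Now apply \eqref{eq:gap} to $Rw$. The identity follows by telescoping.
\end{proof}

\begin{lemma}\label{lem:ent}
Let $U:Y\to\R$ be continuous and bounded above, with $R(e^U)=1$. Every $\mu\in\M_T$ with $\int\log g\,d\mu>-\infty$ satisfies
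\[
h_T(\mu)+\int(\log g+U)\,d\mu\le0 .
\]
Equality holds for some $\mu\in\M_T$ with $\cL\subset L^1(\mu)$.
\end{lemma}

\begin{proof}
Put $G=ge^U$, so that $\sum_{Ty=x}G(y)=1$. By \eqref{eq:gibbs},
\[
-\sum_a\mu(a)\log\mu(a)\le-\sum_a\mu(a)\log\mu_Y(a)<\infty .
\]
The generating partition thus has finite entropy, and so $h_T(\mu)=-\int\log g_\mu\,d\mu$, where $g_\mu(y)$ is the conditional $\mu$-probability of $y$ given $Ty$. By Jensen's inequality,
\[
h_T(\mu)+\int\log G\,d\mu=\int\log\frac G{g_\mu}\,d\mu\le\log\int\sum_{Ty=x}G(y)\,d\mu(x)=0,
\]
with equality if $g_\mu=G$.

Choose $C\ge1$ with $G\le C\mu_Y(a)$ on each $a$. Consider the probability measures with $\mu(T^{-j}a)\le C\mu_Y(a)$ for all $a$ and all $j\ge0$. This set contains $\mu_Y$ and is convex, weakly closed and tight, hence compact. The dual of $w\mapsto R(e^Uw)$ maps it continuously into itself, so has a fixed point $\mu$ by the Schauder--Tychonoff theorem. The fixed point equation says that $\mu$ is invariant and $g_\mu=G$. Finally, $\mu(a)\le C\mu_Y(a)$ gives $\cL\subset L^1(\mu)$.
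\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $r_a=\|f\|_a+\|\tau\|_a$ and
\[
\omega=\omega(s)=\sum_a\mu_Y(a)\,r_a\min\{1,sr_a\}.
\]
Then $s=O(\omega)$, and $\omega\to0$ by dominated convergence. If $\tau,\psi_0\in L^2$, then $\omega=O(s)$. We prove \eqref{eq:key} with errors $O(\omega)$.

For $0\le u\le s\le1/C_0$ let
\[
V=sf-u\tau,\qquad W=e^V-1 .
\]
We have $V\le sf\le1$ and $\|V\|_a\le sr_a$. Also $|E'(x)|=|e^x-1|\le e\min\{1,|x|\}$ for $x\le1$. The mean value theorem on each $a$ therefore gives, uniformly in $u$,
\begin{equation}\label{eq:W}
\|W\|_a\le esr_a,\qquad\|W-V\|_\cL\le es\omega,\qquad\int(e^{sf}-e^V)=u(\tau^*+O(\omega)).
\end{equation}
In particular $\|W\|_\cL=O(s)$, and the case $u=0$ gives $\Lambda(s)=O(s\omega)$. By dominated convergence, $u\mapsto W$ is continuous in $\cL$.

\medskip\noindent\textbf{An eigenfunction.}
The operator $H\mapsto S(WH)$ has norm $O(s)$ on $\cB$. For small $s$, a Neumann series thus solves
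\begin{equation}\label{eq:H}
H=1+S(WH),
\end{equation}
with $H$ continuous in $u$, $\|H-1\|_\cB=O(s)$ and $H\ge1/2$. Applying $I-R$ to \eqref{eq:H} gives
\[
R(e^VH)=H+J(u),\qquad\text{where }J(u)=\int WH .
\]
Equivalently, $U=V+\log H-\log H\circ T$ satisfies $R(e^U)=1+J(u)/H$. Since $\int(e^{sf}-1)=\Lambda(s)$, \eqref{eq:W} yields
\begin{equation}\label{eq:J}
J(u)=\Lambda(s)-u(\tau^*+O(\omega))+\int W(H-1),
\end{equation}
and the last term is $O(s^2)$. Hence $J(s)<0$ for small $s$. For $u=0$ we have $\int U=0$, so $\int R(e^U)=\int e^U\ge1$ by Jensen's inequality, and $J(0)\ge0$. We may therefore fix $u\in[0,s)$ with $J(u)=0$.

\medskip\noindent\textbf{The root is $v(s)$.}
Now $R(e^U)=1$, and $U-V$ is the coboundary of a bounded function. Divide the inequality of Lemma~\ref{lem:ent} by $\int\tau\,d\mu$. By \eqref{eq:AK} it becomes $sA(\nu)-\Delta(\nu)\le u$ for all $\nu\in\M_F$, with equality for some $\nu$. So $u=v(s)$, and an equilibrium state exists.

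\medskip\noindent\textbf{The size of the root.}
By \eqref{eq:J}, $u=O(s\omega)$, and so $\|W-sf\|_\cL=O(s\omega)$ by \eqref{eq:W}. Since $H-1=SW+S(W(H-1))$, it follows that $\|H-1-sSf\|_\cB=O(s\omega)$. Therefore
\[
\int W(H-1)=s^2\int f\,Sf+O(s^2\omega)=(b+O(\omega))s^2 .
\]
Inserting this in \eqref{eq:J} gives \eqref{eq:key}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

By \eqref{eq:dual}, $sA_s=\Delta_s+v(s)$ and $2sA_s\le\Delta_s+v(2s)$. Hence
\begin{equation}\label{eq:As}
v(s)\le sA_s\le v(2s)-v(s).
\end{equation}
In particular $A_s\to0$. The next lemma turns the size of $v$ into a sharp inequality.

\begin{lemma}\label{lem:dual}
Suppose $v(s)=Ks^\alpha(1+o(1))$ with $K>0$ and $\alpha>1$. Put $\rho=(\alpha-1)/\alpha$ and $C_*=\alpha(\alpha-1)^{-\rho}K^{1/\alpha}$. Then $A_s\asymp s^{\alpha-1}$, and
\begin{align*}
A(\nu)&\le C_*\Delta(\nu)^\rho(1+o(1))&&\text{uniformly as }A(\nu)\downarrow0,\\
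A_s&=C_*\Delta_s^\rho(1+o(1))&&\text{as }s\downarrow0 .
\end{align*}
If $\alpha=2$ and the error in the hypothesis is $O(s^\eta)$, then the error in the last line is $O(\Delta_s^{\eta/2})$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:As}. Define $t$ by $A(\nu)=\alpha Kt^{\alpha-1}$. Then \eqref{eq:dual} gives
\[
\Delta(\nu)\ge tA(\nu)-v(t)=(\alpha-1)Kt^\alpha(1+o(1))=\big(A(\nu)/C_*\big)^{1/\rho}(1+o(1)),
\]
which is the upper bound. For $\nu_s$ there is equality in \eqref{eq:dual}, so
\[
A_s=\Big(\frac{\Delta_s}s+Ks^{\alpha-1}\Big)(1+o(1))\ge C_*\Delta_s^\rho(1+o(1)).
\]
Here we used the weighted mean inequality $x+y\ge(x/\rho)^\rho(\alpha y)^{1/\alpha}$. In the last case of the lemma, the errors in these two displays are $O(t^\eta)$ and $O(s^\eta)$. For $\nu=\nu_s$ we have $t\asymp s\asymp\sqrt{\Delta_s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
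(a) Let $h=Sf$. Since $R(f+h)=h$, we have the usual martingale identity of Gordin,
\[
\int(f+h-h\circ T)^2=\int(f+h)^2-\int h^2=\tau^*\sigma^2 .
\]
As $h$ is bounded and the continuous function $f$ is not, $\sigma>0$. Next, $0\le E(x)\le ex^2/2$ for $x\le1$, so $\Lambda(s)/s^2\to\frac12\int f^2$ by dominated convergence. By \eqref{eq:key}, $v(s)\sim\sigma^2s^2/2$. Lemma~\ref{lem:dual} applies with $\alpha=2$ and $C_*=\sqrt2\sigma$.

(b) For $x\le1$ we have $|E(x)-x^2/2|\le C|x|^{2+\eta}$. So \eqref{eq:key} gives $v(s)=\frac12\sigma^2s^2(1+O(s^\eta))$, and Lemma~\ref{lem:dual} gives \eqref{eq:rate}.

(c) If $f\notin L^2$, then Fatou's lemma and \eqref{eq:key} give $v(s)/s^2\to\infty$. Thus $A_s>0$ by \eqref{eq:As}. Also $\Delta_s\ge tA_s-v(t)>0$ for small $t$. The claim follows from
\[
sA_s=\Delta_s+v(s)\ge2\sqrt{\Delta_sv(s)} .
\]

Now let $\tau,\psi_0\in L^2$ and $f\notin L^3$. Write $v(t)=\sigma^2t^2/2-B(t)t^3$. By \eqref{eq:key},
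\[
\tau^*B(t)=\int\frac{(tf)^2/2-E(tf)}{t^3}+O(1).
\]
The integrand is at least $-eC_0^3/6$ and tends to $-f^3/6$. By Fatou's lemma, $B(t)\to\infty$ as $t\downarrow0$. Applying \eqref{eq:dual} to $\nu_s$ with parameter $t=A_s/\sigma^2$ gives
\[
\frac{\Delta_s}{A_s^2}-\frac1{2\sigma^2}\ge\frac{B(t)A_s}{\sigma^6}.
\]
Since $A_s\asymp\sqrt{\Delta_s}$ by (a), this rules out \eqref{eq:rate} with $\eta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have $f\le C_0$, and $E(-x)=\int_0^x(1-e^{-t})\,dt$ for $x\ge0$. By Fubini's theorem,
\begin{equation}\label{eq:tail}
\Lambda(s)=\int_0^\infty(1-e^{-t})\,\mu_Y(f<-t/s)\,dt+O(s^2).
\end{equation}
By dominated convergence,
\[
\frac{\Lambda(s)}{s^\alpha}\to c_f\int_0^\infty(1-e^{-t})t^{-\alpha}\,dt=\frac{c_f\,\Gamma(2-\alpha)}{\alpha-1}.
\]
By \eqref{eq:key}, Lemma~\ref{lem:dual} applies with $K=c_f\Gamma(2-\alpha)/((\alpha-1)\tau^*)$, and this gives the stated $C_*$.
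\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
In both cases $\Lambda(s)=O(s^\alpha)$, using \eqref{eq:tail} if $\alpha<2$. So $v(s)\le Ks^\alpha$ on some interval $(0,s_0]$, for some $K$. We may assume $A(\nu)>0$, and \eqref{eq:AK} gives $A(\nu)\le C_0/\inf\tau$. Hence there is $\delta>0$, independent of $\nu$, such that $s=\delta A(\nu)^{1/(\alpha-1)}$ satisfies $s\le s_0$ and $Ks^{\alpha-1}\le A(\nu)/2$. By \eqref{eq:dual},
\[
\Delta(\nu)\ge\tfrac12sA(\nu)=\tfrac\delta2A(\nu)^{\alpha/(\alpha-1)}.
\]

Under \eqref{eq:GM} we have $-f\le C\tau^{\max\{1,\gamma\}}$, which gives the tail bound with $\alpha=\beta/\max\{1,\gamma\}$. This number lies in $(1,2)$ because $\max\{1,\gamma\}<\beta<1+\gamma$.
\end{proof}

\section{Application to intermittent maps}\label{sec:app}

The flow entered the proofs only through \eqref{eq:AK}, so the results also hold for discrete suspensions. For $\beta>1$ consider the map of~\cite{LSV},
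\[
M(x)=\begin{cases}x\big(1+(2x)^{1/\beta}\big),&0\le x\le1/2,\\ 2x-1,&1/2<x\le1.\end{cases}
\]
Let $\phi=-\log M'$, and let $\nu_\phi$ be the absolutely continuous invariant probability measure. We use the following standard facts~\cite{LSV,G1}. The first return map to $Y=(1/2,1]$ is a full-branch Gibbs--Markov map. Its return time satisfies $\mu_Y(\tau\ge x)\sim cx^{-\beta}$. The function $\bar\phi$ is integrable and differs from $\log g$ by the coboundary of a bounded function, which does not affect $\Delta$.

\begin{prop}
Let $\psi:[0,1]\to\R$ be H\"older, with $d=\int\psi\,d\nu_\phi-\psi(0)>0$. If $\beta>2$, the conclusion of Theorem~\ref{thm:one}(a) holds for $M$. If $1<\beta<2$, the conclusion of Theorem~\ref{thm:two} holds with $\alpha=\beta$ and $c_f=cd^\beta$.
\end{prop}

\begin{proof}
Subtract a constant from $\psi$ so that $m=0$ and $\psi(0)=-d$. An excursion from $Y$ spends a bounded time outside any given neighbourhood of $0$. Hence $f=\bar\psi=-d\tau+o(\tau)$ as $\tau\to\infty$, and $\mu_Y(f<-x)\sim cd^\beta x^{-\beta}$.

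Since $M'\ge1$ and $T'\ge2$, we have $D_a\bar\psi\le C\tau|_a$ for $\theta$ close enough to $1$. For large $C_0$ the function $\psi_0=C_0-\bar\psi$ is comparable to $\tau$. So (H) holds.

Every invariant measure is a convex combination of $\delta_0$ and a measure obtained by inducing. The functions $A$ and $\Delta$ are affine, with $\Delta(\delta_0)=0$ and $A(\delta_0)<0$. Allowing an atom at $0$ therefore changes neither $v(s)$ nor $\nu_s$, and \eqref{eq:dual} remains valid. The proofs in Section~\ref{sec:main} now apply.
\end{proof}

The optimal exponent thus changes at $\beta=2$, where the limit law for such observables changes from Gaussian to stable~\cite{G1}.

\end{document}
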